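# A short proof that 3-manifold groups form an equationally noetherian family

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves, Hull and Liang proved that the family of all 3-manifold groups is equationally noetherian. Their proof starts from an earlier criterion of Groves and Hull, which reduces the problem to homomorphisms with bounded displacement on JSJ trees. Almost all of their paper is devoted to this bounded case. We show that it follows from the Hilbert basis theorem, by embedding all the relevant groups in a single amalgam of four matrix groups.

## 1. Introduction

A *3-manifold group* is the fundamental group of a connected 3-manifold. The manifold may be non-compact or non-orientable, and may have boundary. We give a new proof of the following theorem.

**Theorem 1** (Groves–Hull–Liang [GHL, Theorem A]). *For every finitely generated group $G$ there are a finitely presented group $G_0$ and an epimorphism $\alpha\colon G_0\to G$ such that*
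$$\alpha^*\colon \operatorname{Hom}(G,\Gamma)\to\operatorname{Hom}(G_0,\Gamma)$$
*is a bijection for every 3-manifold group $\Gamma$.*

### Previous work

Theorem 1 answered a question of Agol and Liu [AL]. It implies that every sequence of epimorphisms between fundamental groups of compact 3-manifolds stabilizes. That consequence was known earlier for closed orientable aspherical Seifert manifolds [RWZ] and for hyperbolic manifolds [So].

To my knowledge, [GHL] contains the only previous proof. It first quotes a general criterion of Groves and Hull [GH], stated as (Q1) below, and then treats the remaining "non-divergent" sequences of homomorphisms. This takes Sections 4–9 and two appendices. It uses new collapsed hyperbolic spaces, limiting $\mathbb R$-trees, the Rips machine, JSJ decompositions of limit groups, a second shortening argument, and edge-twisted graphs of groups. It also uses Liang's finiteness theorem for limits of Fuchsian groups [L].

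Wu and Ye [WY], and independently Wise [Wi], recently completed the proof that compact 3-manifold groups are linear. Their dimension depends on the manifold, so these results do not give Theorem 1, and we do not use them.

### What is new

We replace the analysis of non-divergent sequences by the following elementary statement. A homomorphism *kills* a set if the set lies in its kernel.

**Theorem 2.** *There is an amalgam $\mathbb A$ of four real matrix groups over a common subgroup $\mathbb R^2$ with the two properties below. Here $|g|$ is the least number of elements of the factors whose product is $g$.*

*(a) Let $F$ be free on a finite set $S$, let $N\trianglelefteq F$, and let $\ell\geq1$ be an integer. There is a finite set $N_0\subset N$ such that every homomorphism $\varphi\colon F\to\mathbb A$ that kills $N_0$, and satisfies $|\varphi(s)|\le \ell$ for all $s\in S$, kills $N$.*

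*(b) Let $M$ be a closed, orientable, prime, non-geometric 3-manifold, and let $x$ be a vertex of the Bass–Serre tree of its JSJ decomposition. There is an embedding $\rho\colon\pi_1M\to\mathbb A$ with $|\rho(g)|\le 2d(x,gx)+1$ for all $g\in\pi_1M$.*

The idea is that each boundary subgroup of a JSJ piece is a lattice in a unipotent group $\mathbb R^2$. A gluing map between two such lattices extends to a real-linear automorphism of $\mathbb R^2$, so it is just one more matrix variable. There is then no need to make the representations of the pieces agree, or to study the structure of any limit group.

Like [GHL], we quote the two general results (Q1) and (Q2) of [GH], whose proofs use $\mathbb R$-trees, and standard 3-manifold theory. We use no result from [GHL] or [L]. Valiunas [V, §7] previously applied the Groves–Hull criterion to individual acylindrical graphs of groups, under different hypotheses. Lemma 6 below is a special case of another of his results.

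## 2. Definitions and quoted results

A class $\mathcal G$ of groups is *equationally noetherian* (EN) if the following holds. For every free group $F$ of finite rank and every $N\trianglelefteq F$, there is a finite set $N_0\subset N$ such that every homomorphism from $F$ to a member of $\mathcal G$ that kills $N_0$ kills $N$.

In [GH] an arbitrary subset of $F$ is allowed in place of $N$. This is equivalent, since each element of the normal closure of a set is a consequence of finitely many members of that set.

To prove Theorem 1 it suffices to show that the class of 3-manifold groups is EN. Indeed, write $G=F/N$ and take $G_0=F/\langle\!\langle N_0\rangle\!\rangle$.

A finite union of EN classes is clearly EN. Also, a class is EN if all finitely generated subgroups of its members embed in members of a fixed EN class. We need one more standard fact (compare [BMR]).

**Lemma 3.** *If $\mathcal G$ is EN, then so is the class of groups having a subgroup of index at most $2$ that belongs to $\mathcal G$.*

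*Proof.* Let $N\trianglelefteq F$, and let $F'\le F$ be the subgroup generated by all squares. It has finite index, so it is free of finite rank. Any homomorphism $F\to\Gamma$ maps $F'$ into every subgroup of index at most $2$ in $\Gamma$. Take the finite set given by the hypothesis for $N\cap F'\trianglelefteq F'$, and add representatives for the finitely many cosets of $N\cap F'$ in $N$. ∎

### Zariski closed sets

Let $X\subset\mathbb R^d$ be any set. A subset of $X$ is *Zariski closed* if it is the common zero set in $X$ of a family of real polynomials. Such sets are preserved by finite unions and by preimages under polynomial maps. The Hilbert basis theorem gives:

**(H)** *Every intersection of Zariski closed subsets of $X$ equals the intersection of finitely many of them.*

For a group of real matrices, we take the entries of both $g$ and $g^{-1}$ as the coordinates of $g$. Multiplication and inversion are then polynomial maps. In particular, (H) shows that $\mathrm{GL}_d(\mathbb R)$ is EN.

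### Quoted results

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$. An action on a simplicial tree is *$k$-acylindrical* if only the identity fixes a segment of length $k+1$ pointwise.

**(Q1)** [GH, Theorem B, in the case of trees; see §2 there]. Let $\mathcal G$ be a class of groups $\Gamma$, each with a given $k$-acylindrical action on a tree $T_\Gamma$. Assume that $k$ is fixed and that at least one of the actions is non-elementary. If $G$ has a finite generating set $S$, call a sequence of homomorphisms $\varphi_i\colon G\to\Gamma_i\in\mathcal G$ *non-divergent* if
$$\lim_\omega\ \inf_{x\in T_{\Gamma_i}}\ \max_{s\in S}\ d(x,\varphi_i(s)x)<\infty .$$
Suppose that for every finitely generated $G$ and every non-divergent sequence, $\omega$-almost every $\varphi_i$ kills the subgroup
$$\ker^\omega(\varphi_i)=\{g\in G:\varphi_i(g)=1\text{ for $\omega$-almost all }i\}.$$
Then $\mathcal G$ is EN.

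**(Q2)** [GH, Corollary C]. If $\mathcal G$ is EN, then so is the class of free products of members of $\mathcal G$.

**(Q3)** Geometrization; see [AFW, Chapter 1]. Let $M$ be a closed, orientable, prime 3-manifold that is *non-geometric*, meaning that it carries none of Thurston's eight geometries. Its JSJ tori cut it into pieces with non-empty boundary, each of one of three types:

1. a manifold whose interior is hyperbolic of finite volume;
2. a Seifert manifold with hyperbolic base orbifold;
3. the orientable twisted $I$-bundle over the Klein bottle.

The action of $\pi_1M$ on the Bass–Serre tree is $4$-acylindrical [WZ, Lemma 2.4]. The exceptions in that lemma are manifolds finitely covered by torus bundles, and these are geometric.

**(Q4)** [Sc2, §4]. Seven of the eight geometries have linear isometry groups. This is clear for $S^3$, $\mathbb E^3$, $\mathbb H^3$, $S^2\times\mathbb R$ and $\mathbb H^2\times\mathbb R$. The isometry groups $\mathrm{Nil}\rtimes \mathrm O(2)$ and $\mathrm{Sol}\rtimes D_4$ act faithfully by affine maps on $\mathbb R^3$.

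The eighth geometry is the universal cover $\widetilde{\mathrm{SL}}_2$ of $\mathrm{PSL}_2(\mathbb R)$. Its isometry group has an index-two subgroup $E$ that is a central extension
$$1\to\mathbb R\to E\to \mathrm{PSL}_2(\mathbb R)\to1.$$
The group $E$ contains $\widetilde{\mathrm{SL}}_2$, on which the projection is the covering map.

We also use prime decomposition, Scott's compact core theorem [Sc1], the normal form theorems of Bass–Serre theory [Se], and the fact that a real algebraic set has finitely many connected components [Wh].

## 3. The amalgam: proof of Theorem 2(a)

Let $U=\mathbb R^2$. Define four groups $A_j$ and embeddings $\iota_j\colon U\to A_j$ as follows.

| $j$ | $A_j$ | $\iota_j(x,y)$ |
|---|---|---|
| 0 | $\mathrm{Aff}(\mathbb R^2)\times\{\pm1\}$ | $(\text{translation by }(x,y),\ 1)$ |
| 1 | $\mathrm{PSL}_2(\mathbb C)$ | $z\mapsto z+x+iy$ |
| 2 | $\mathrm{PGL}_2(\mathbb R)\times\mathrm{Aff}(\mathbb R)$ | $(z\mapsto z+x,\ t\mapsto t+y)$ |
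| 3 | $\mathrm{Aff}(\mathbb R^2)$ | translation by $(x,y)$ |

The groups $A_1,A_2,A_3$ will receive the three types of pieces in (Q3), and $A_0$ will receive the gluing maps.

Regard each $A_j$ as a group of real matrices. Use the real adjoint representation for the projective groups, the usual representation for the affine groups, and block sums for products. In each case the coordinates of $\iota_j(x,y)$ are polynomials in $x$ and $y$, and both $x$ and $y$ occur among them. For the adjoint representations, this is because translation by $u$ acts on the standard basis of $\mathfrak{sl}_2$ by
$$\begin{pmatrix}1&-2u&-u^2\\0&1&u\\0&0&1\end{pmatrix}.$$
Thus $\iota_j$ is a polynomial map, and there is a coordinate projection $\pi_j\colon A_j\to U$ with $\pi_j\iota_j=\mathrm{id}_U$.

Let $\mathbb A$ be the free product of $A_0,A_1,A_2,A_3$ amalgamated over $U$. By the normal form theorem [Se, I.1.2], each $A_j$ embeds in $\mathbb A$, and:

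**(NF)** *A non-empty product $g_1\cdots g_m$ of elements of the factors is non-trivial if consecutive terms come from different factors and no term lies in $U$.*

**Lemma 4.** *For all $j_1,\dots,j_m\in\{0,1,2,3\}$, the set*
$$Z=\{(g_1,\dots,g_m): g_1\cdots g_m=1\text{ in }\mathbb A\}$$
*is Zariski closed in $A_{j_1}\times\dots\times A_{j_m}$.*

*Proof.* We use induction on $m$. If $m=1$, then $Z=\{1\}$. Let $m\ge2$.

If $j_i=j_{i+1}$ for some $i$, then multiplying $g_i$ by $g_{i+1}$ gives a polynomial map to a product of $m-1$ factors. By induction, $Z$ is the preimage of a Zariski closed set under this map.

Otherwise, (NF) shows that $Z$ is covered by the $m$ Zariski closed sets
$$Y_i=\{g_i\in \iota_{j_i}(U)\}=\{g_i=\iota_{j_i}\pi_{j_i}(g_i)\}.$$
Fix $i$ and a neighbouring index $k=i\pm1$. Define a map on $Y_i$ by deleting $g_i$ and multiplying $g_k$, on the side where $g_i$ stood, by $\iota_{j_k}\pi_{j_i}(g_i)$. This is a polynomial map to a product of $m-1$ factors, and it does not change the product in $\mathbb A$. By induction $Z\cap Y_i$ is Zariski closed. Hence so is $Z=\bigcup_i(Z\cap Y_i)$. ∎

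*Proof of Theorem 2(a).* Put
$$X=\prod_{s\in S}(A_0\times A_1\times A_2\times A_3)^{\ell}.$$
A point $p\in X$ defines a homomorphism $\varphi_p\colon F\to\mathbb A$, which sends $s$ to the ordered product of the $4\ell$ matrices indexed by $s$. Padding with identity matrices shows that every $\varphi$ with $|\varphi(s)|\le\ell$ for all $s\in S$ has this form.

For $w\in F$, the element $\varphi_p(w)$ is a product of components of $p$ and their inverses, in a pattern that does not depend on $p$. By Lemma 4, the set $X_w=\{p\in X:\varphi_p(w)=1\}$ is Zariski closed. By (H), there is a finite set $N_0\subset N$ with
$$\bigcap_{w\in N_0}X_w=\bigcap_{w\in N}X_w.$$
This is the required set. ∎

## 4. The embedding: proof of Theorem 2(b)

Let $M$ be as in (Q3), and consider its JSJ graph of groups. A vertex $v$ corresponds to a piece $M_v$ with fundamental group $\Gamma_v$. The oriented edges $e$ starting at $v$ correspond to the boundary tori of $M_v$, and have peripheral subgroups $P_e\le\Gamma_v$. Write $\bar e$ for the reverse of $e$ and $\theta_e\colon P_{\bar e}\to P_e$ for the gluing isomorphism, so that $\theta_{\bar e}=\theta_e^{-1}$.

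**Lemma 5.** *Suppose that $M_v$ has type $j\in\{1,2,3\}$. There are an embedding $\Gamma_v\le A_j$ and elements $a_e\in A_j$, one for each edge $e$ starting at $v$, such that:*

*(i) $\Lambda_e=a_e^{-1}P_ea_e$ is a lattice in $U$;*

*(ii) if $e,f$ start at $v$, and $g\in\Gamma_v$ satisfies $a_e^{-1}ga_f\in U$, then $e=f$ and $g\in P_e$.*

*Proof.* **Type 1.** Use the holonomy $\Gamma_v\le\mathrm{PSL}_2(\mathbb C)$. Each $P_e$ is the full stabilizer in $\Gamma_v$ of a parabolic fixed point $\xi_e\in\partial\mathbb H^3$, and distinct boundary tori give distinct $\Gamma_v$-orbits of such points. Choose $a_e$ with $a_e(\infty)=\xi_e$. Then (i) holds. If $a_e^{-1}ga_f\in U$, then this element fixes $\infty$, so $g\xi_f=\xi_e$. Hence $e=f$ and $g\in P_e$.

**Type 2.** Since $M_v$ is orientable and has non-empty boundary, its group has the standard presentation
$$\Gamma_v=\langle h,c_1,\dots,c_r,d_1,\dots,d_s\mid [c_i,h]=1,\ c_i^{p_i}=h^{q_i},\ d_khd_k^{-1}=h^{\varepsilon_k}\rangle .$$
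Here $h$ is the regular fibre, $p_i\geq2$, and $\varepsilon_k=\pm1$. A complete hyperbolic structure of finite area on the interior of the base orbifold gives a homomorphism $\sigma\colon\Gamma_v\to\mathrm{PGL}_2(\mathbb R)=\mathrm{Isom}(\mathbb H^2)$ with kernel $\langle h\rangle$. Define $\lambda\colon\Gamma_v\to\mathrm{Aff}(\mathbb R)$ by
$$\lambda(h)(t)=t+1,\qquad \lambda(c_i)(t)=t+q_i/p_i,\qquad \lambda(d_k)(t)=\varepsilon_kt .$$
The relations are satisfied, and $\lambda$ is injective on $\langle h\rangle$. So $(\sigma,\lambda)$ embeds $\Gamma_v$ in $A_2$.

Let $A_2$ act on $\partial\mathbb H^2$ through its first factor. The boundary tori of $M_v$ correspond to the cusps of the base. So, as before, $P_e$ is the full stabilizer in $\Gamma_v$ of a parabolic fixed point $\xi_e$, and distinct edges give distinct orbits. Choose $a_e\in\mathrm{PGL}_2(\mathbb R)\times\{1\}$ with $a_e(\infty)=\xi_e$. Then (ii) follows as in type 1.

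For (i), write $P_e=\langle h,c\rangle$ with $\sigma(c)$ parabolic. Since $c$ commutes with $h$, the affine map $\lambda(c)$ is a translation. Thus $a_e^{-1}ha_e=\iota_2(0,1)$ and $a_e^{-1}ca_e=\iota_2(x,y)$ with $x\neq0$. These two vectors generate a lattice.

**Type 3.** Realize $\Gamma_v\le\mathrm{Aff}(\mathbb R^2)$ as the deck group of a flat Klein bottle. There is only one boundary torus, and its group is the lattice $\Gamma_v\cap U$ of translations in $\Gamma_v$. Take $a_e=1$. ∎

*Proof of Theorem 2(b).* Apply Lemma 5 at every vertex. Each gluing map induces an isomorphism of lattices
$$\Lambda_{\bar e}\to\Lambda_e,\qquad a_{\bar e}^{-1}pa_{\bar e}\mapsto a_e^{-1}\theta_e(p)a_e\qquad(p\in P_{\bar e}).$$
It extends uniquely to a linear map $L_e\in\mathrm{GL}_2(\mathbb R)$, and $L_{\bar e}=L_e^{-1}$. Put $b_e=(L_e,-1)\in A_0$. The sign ensures that $b_e\notin U$. In $\mathbb A$ we have
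$$b_{\bar e}=b_e^{-1},\qquad b_e\,(a_{\bar e}^{-1}pa_{\bar e})\,b_e^{-1}=a_e^{-1}\theta_e(p)a_e\quad(p\in P_{\bar e}).\tag{1}$$

Recall the following description of $\pi_1M$ [Se, I.5]. The *path group* is generated by the groups $\Gamma_v$ and by letters $t_e$, subject to
$$t_{\bar e}=t_e^{-1},\qquad t_ept_e^{-1}=\theta_e(p)\quad(p\in P_{\bar e}).$$
Take $x$ as the base vertex of the Bass–Serre tree, and let $v_0$ be its image in the graph. Then $\pi_1M$ is identified with the subgroup of the path group consisting of the products
$$g=g_0t_{e_1}g_1\cdots t_{e_m}g_m .$$
Here $e_1,\dots,e_m$ is a closed edge path at $v_0$, and each $g_i$ lies in the group of the vertex reached after $i$ steps. Every $g$ has such an expression that is *reduced*, meaning that there is no $i$ with $e_{i+1}=\bar e_i$ and $g_i\in P_{\bar e_i}$. For a reduced expression, $m=d(x,gx)$.

By (1), the embeddings of Lemma 5 and the rule
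$$t_e\mapsto a_eb_ea_{\bar e}^{-1}$$
define a homomorphism from the path group to $\mathbb A$. Let $\rho$ be its restriction to $\pi_1M$.

Write $g\ne1$ in reduced form. If $m=0$, then $\rho(g)$ is a non-trivial element of one factor. If $m\geq1$, then
$$\rho(g)=(g_0a_{e_1})\;b_{e_1}\;(a_{\bar e_1}^{-1}g_1a_{e_2})\;b_{e_2}\cdots b_{e_m}\;(a_{\bar e_m}^{-1}g_m).$$
Each bracket lies in one of $A_1,A_2,A_3$, so $|\rho(g)|\le2m+1$. Each $b_{e_i}$ lies in $A_0\setminus U$. By Lemma 5(ii) and reducedness, no bracket lies in $U$, except possibly the first or the last. If one of these does, absorb it into the adjacent $b_{e_i}$, which remains in $A_0\setminus U$. Now (NF) gives $\rho(g)\neq1$. ∎

## 5. The geometry $\widetilde{\mathrm{SL}}_2$

The next lemma is a special case of Valiunas's theorem on covering groups of real algebraic groups [V]. We include a proof.

**Lemma 6.** *The group $E$ in (Q4) is EN.*

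*Proof.* Let $F$ be free of rank $n$, let $N\trianglelefteq F$, and put $K=N\cap[F,F]$. Let $V\subset\mathrm{PSL}_2(\mathbb R)^n$ be the space of homomorphisms $F\to\mathrm{PSL}_2(\mathbb R)$ that kill $N$, with its Euclidean topology. Since $\mathrm{PSL}_2(\mathbb R)$ is the identity component of $\mathrm{SO}(2,1)$, the space $V$ is a union of components of a real algebraic set. So it has finitely many components $V_1,\dots,V_r$.

For $\psi\in V$ and $w\in K$, put $c_\psi(w)=\tilde\psi(w)$, where $\tilde\psi\colon F\to E$ is any homomorphism lifting $\psi$. Two lifts differ by a homomorphism from $F$ to the central subgroup $\mathbb R$. Such a homomorphism kills $[F,F]$, so $c_\psi$ is well defined.

We may choose the lifts to take values in $\widetilde{\mathrm{SL}}_2$ and, locally, to depend continuously on $\psi$. Hence $c_\psi(w)$ lies in the discrete kernel $\mathbb Z$ of the covering map, and is locally constant in $\psi$. So $c_\psi$ depends only on the component containing $\psi$, and we obtain a homomorphism
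$$c=(c_1,\dots,c_r)\colon K\to\mathbb Z^r.$$

Choose three finite subsets of $N$:

- a set $N_1$ such that every homomorphism $F\to\mathrm{PSL}_2(\mathbb R)$ killing $N_1$ kills $N$, which exists by (H);
- a set $N_2\subset K$ whose image generates $c(K)\le\mathbb Z^r$;
- a set $N_3$ whose image generates $N/K\le F/[F,F]=\mathbb Z^n$.

Suppose that $\varphi\colon F\to E$ kills all three. Its projection to $\mathrm{PSL}_2(\mathbb R)$ kills $N_1$, so it lies in some $V_i$. Therefore $\varphi|_K=c_i$. This homomorphism factors through $c$ and kills $N_2$, so it kills $K$. Since $\varphi$ also kills $N_3$, it kills $N$. ∎

## 6. Proof of Theorem 1

**Step 1: closed, orientable, prime, non-geometric manifolds.** We apply (Q1) to their fundamental groups acting on their JSJ trees. These actions are $4$-acylindrical by (Q3). The double of the figure-eight knot exterior gives a non-elementary one.

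Let $\varphi_i\colon G\to\pi_1M_i$ be non-divergent with respect to a finite generating set $S$ of $G$. Then there is an integer $D$ such that, for $\omega$-almost all $i$, some vertex $x_i$ of the JSJ tree of $M_i$ satisfies $d(x_i,\varphi_i(s)x_i)\le D$ for all $s\in S$. For these $i$, let $\rho_i\colon\pi_1M_i\to\mathbb A$ be the embedding given by Theorem 2(b) at $x_i$. Then
$$|\rho_i\varphi_i(s)|\le2D+1\qquad(s\in S).$$

Let $q\colon F\to G$ be the natural map from the free group on $S$, and let $N=q^{-1}(\ker^\omega(\varphi_i))$. Take $N_0\subset N$ from Theorem 2(a), with $\ell=2D+1$. As $N_0$ is finite, $\omega$-almost every $\rho_i\varphi_iq$ kills $N_0$, and therefore kills $N$. Since $\rho_i$ is injective, $\omega$-almost every $\varphi_i$ kills $\ker^\omega(\varphi_i)$. By (Q1), this class of groups is EN.

**Step 2: closed geometric manifolds.** Their fundamental groups embed in the eight isometry groups of (Q4). Seven of these are linear, and hence EN. The eighth is EN by Lemmas 6 and 3.

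**Step 3: all 3-manifolds.** By Steps 1 and 2, the fundamental groups of closed, orientable, prime 3-manifolds form an EN class. Prime decomposition and (Q2) extend this to all closed orientable 3-manifolds. Orientation covers and Lemma 3 extend it to all closed 3-manifolds.

Finally, let $H$ be a finitely generated subgroup of an arbitrary 3-manifold group. Scott's core theorem, applied to the corresponding covering space, gives a compact 3-manifold $C$ with $\pi_1C\cong H$. Either $C$ is closed, or it is a retract of its double, which is closed. In both cases $H$ embeds in the fundamental group of a closed 3-manifold. So the class of all 3-manifold groups is EN, and Theorem 1 follows. ∎

The descending chain condition follows in the usual way.

**Corollary** ([GHL, Theorem B]). *In any sequence of epimorphisms $\Gamma_1\to\Gamma_2\to\cdots$ between finitely generated 3-manifold groups, all but finitely many of the maps are isomorphisms.*

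*Proof.* Map a free group $F$ of finite rank onto $\Gamma_1$. Let $K_i$ be the kernel of $F\to\Gamma_i$, and put $N=\bigcup_iK_i$. For all large $i$, the finite set $N_0$ given by the EN property lies in $K_i$, and so $K_i=N$. ∎
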